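\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sfl}{sf}
\newcommand{\R}{\mathbb{R}}

\title{Equivariant Spectral Flow and Bifurcation in Hamiltonian Systems:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Izydorek, Janczewska and Waterstraat proved that periodic solutions of an autonomous Hamiltonian system bifurcate from the trivial branch if its symmetry group is nice and the equivariant spectral flow of the Hessians does not vanish. We give a short self-contained proof of this theorem and of the accompanying index formula, which needs neither the Conley index nor a Lyapunov-Schmidt reduction. We add one real variable to a Galerkin approximation of the action functional in such a way that, in the absence of bifurcation, $0$ is a regular value for all parameters. The two representation spheres that have to be compared are then deformation retracts of homeomorphic sublevel sets. No growth condition on the Hamiltonian is required.
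\end{abstract}

\section{Introduction}
A change of the Morse index along a trivial branch of critical points forces other critical points to bifurcate from it. For the action functional of a Hamiltonian system the Morse indices are infinite, and their difference has to be replaced by the spectral flow of Atiyah, Patodi and Singer \cite{APS}. Fitzpatrick, Pejsachowicz and Recht proved the corresponding bifurcation theorem in \cite{FPRI} by means of critical groups and applied it to periodic orbits in \cite{FPRII}. Pejsachowicz and Waterstraat later extended it to continuous families by using the Conley index \cite{PW}.

If the functionals are invariant under a compact Lie group $G$, then the negative spaces of the Hessians are representations of $G$. Smoller and Wasserman showed in \cite{SW} that, for finite Morse indices and for the groups that they called nice, a change of this representation already causes bifurcation. Izydorek, Janczewska and Waterstraat introduced in \cite{IJW} a spectral flow with values in the representation ring $RO(G)$. They computed it for autonomous Hamiltonian systems with symmetries and proved that there is bifurcation if it is non-zero. Their argument is an equivariant Lyapunov-Schmidt reduction on the space $H^{\frac12}$, followed by an application of \cite{SW}. The topological difficulty lies in the latter step, which rests on the construction of the equivariant Conley index and on its continuation theorem. Together with Starostka, they obtained in \cite{IJSW} a theorem for general Fredholm Hessians, whose proof combines those of \cite{SW} and \cite{FPRI} and requires in addition an equivariant cogredient parametrix. More recently, Garrisi, Portaluri and Wu \cite{GPW} studied finite groups by restricting to fixed point spaces, where they take the theorem of \cite{FPRI,PW} as an input.

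The aim of this paper is to prove the two main theorems of \cite{IJW} by calculus and ordinary differential equations. Given a family $f_\lambda$ of invariant functions on a finite dimensional space, we consider
\[
F_\lambda(x,s)=f_\lambda(x)+s-\beta(x)\,\frac{2s}{1+s^2},
\]
where $s$ is a new real variable and $\beta$ is a bump function. After a rescaling of $f_\lambda$, each critical point near the origin gives rise to two critical points of $F_\lambda$, one above and one below the level $0$, and $F_\lambda$ has no others. Hence $0$ is a regular value for all $\lambda$, however degenerate $f_\lambda$ may be, and an explicit flow carries the sets $\{F_\lambda\leq0\}$ onto each other. If $f_\lambda$ is a non-degenerate quadratic form, then this set retracts along straight lines onto the sphere of its negative space. This replaces the Conley theory. As the argument tolerates additional critical points close to the origin, it applies directly to the restriction of the action functional to trigonometric polynomials. Thus we need neither a Lyapunov-Schmidt reduction nor any nonlinear analysis on $H^{\frac12}$, and the growth condition of \cite{IJW} can be dropped.

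The ingredients have the following origins. The idea of comparing representation spheres is due to \cite{SW}, and the Fourier decomposition behind the index formula is that of \cite{FPRII,IJW}. The function $F_\lambda$ is modelled on the doubling trick for generating functions in symplectic topology, see Abouzaid, Courte, Guillermou and Kragh \cite[\S 3]{ACGK}. The flow is an instance of Moser's path method \cite{Moser}. Truncation and Galerkin approximation of Hamiltonian systems are classical \cite{Rabinowitz}, and Galerkin approximations also underlie the Conley index in Hilbert spaces \cite{GIP}. Our contribution is the observation that doubling turns the bifurcation problem into a question about a regular level, which we have not seen in the literature. No theorem from these references is used in the proofs below.

\section{The $G$-equivariant Spectral Flow}

\subsection{Recap: The Definition}
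Throughout, $G$ is a compact Lie group, $I=[0,1]$, and all representations are real and orthogonal. We write $[E]$ for the class of a finite dimensional representation $E$ in the Grothendieck group $RO(G)$. If $T$ is a selfadjoint operator, then $E(T,\Omega)$ denotes its spectral subspace for an interval $\Omega$, and $E^-(T):=E(T,(-\infty,0))$.

Let $L=\{L_\lambda\}_{\lambda\in I}$ be a norm continuous path of bounded selfadjoint Fredholm operators on a real Hilbert space $H$ that commute with an orthogonal action of $G$. Choose $0=\lambda_0<\ldots<\lambda_m=1$ and $a_1,\ldots,a_m>0$ such that
\begin{align}\label{admissible}
\pm a_i\notin\sigma(L_\lambda),\qquad [-a_i,a_i]\cap\sigma_{ess}(L_\lambda)=\emptyset,\qquad\lambda\in[\lambda_{i-1},\lambda_i].
\end{align}
Following Phillips' construction \cite{Phillips}, the \emph{$G$-equivariant spectral flow} is defined in \cite{IJW} as
\begin{align}\label{sfl}
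\sfl_G(L)=\sum_{i=1}^m\big([E(L_{\lambda_i},[0,a_i])]-[E(L_{\lambda_{i-1}},[0,a_i])]\big)\in RO(G).
\end{align}
We will evaluate this sum for an arbitrary choice as in \eqref{admissible}, so that not even its independence of the choices has to be quoted.

\subsection{Computation in Finite Dimensions}
The following lemma is all that we need to know about \eqref{sfl}. Its proof is the usual argument about nearby projections (cf.\ \cite{Phillips,IJW}).

\begin{lemma}\label{lemma-finite}
Let $X\subset H$ be a finite dimensional subspace that is invariant under $G$ and under all $L_\lambda$, and that contains $E(L_\lambda,[0,a_i])$ for $\lambda\in[\lambda_{i-1},\lambda_i]$ and $i=1,\ldots,m$. Then
\[
\sfl_G(L)=[E^-(L_0|_X)]-[E^-(L_1|_X)].
\]
\end{lemma}

\begin{proof}
For $\lambda\in[\lambda_{i-1},\lambda_i]$ let $Q_\lambda$ be the orthogonal projection of $X$ onto $E(L_\lambda|_X,(a_i,\infty))$. Then
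\[
[E(L_\lambda,[0,a_i])]=[X]-[E^-(L_\lambda|_X)]-[\im Q_\lambda].
\]
The $Q_\lambda$ are equivariant, and they depend continuously on $\lambda$ as $a_i$ is never an eigenvalue. If $\|Q_\lambda-Q_\mu\|<1$, then $Q_\mu$ is injective on $\im Q_\lambda$ and vice versa, so that these two representations are isomorphic. Hence $[\im Q_\lambda]$ is constant on $[\lambda_{i-1},\lambda_i]$. The $i$-th term of \eqref{sfl} therefore equals $[E^-(L_{\lambda_{i-1}}|_X)]-[E^-(L_{\lambda_i}|_X)]$, and the sum telescopes.
\end{proof}

\section{Bifurcation for Functionals with Symmetries}

\subsection{Negative Spaces and Sublevel Sets}
For a finite dimensional representation $E$ we let $S^E=D(E)/S(E)$ be its unit disc with the boundary collapsed to a base point. As usual, $S^E$ consists of two points if $E=0$. The group $G$ is called \emph{nice} \cite{SW} if $E$ and $E'$ are isomorphic whenever $S^E$ and $S^{E'}$ are $G$-homotopy equivalent. Our equivalences will preserve base points, so it does not matter whether this is required in the definition. The next proposition is the core of the paper, and it holds for every $G$.

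\begin{prop}\label{prop-spheres}
Let $X$ be a finite dimensional representation and let $f_\lambda:X\rightarrow\R$, $\lambda\in I$, be invariant $C^2$-functions such that $f_\lambda(0)=0$ and such that $f_\lambda(x)$ and $\nabla f_\lambda(x)$ are continuous in $(\lambda,x)$. Assume that $f_i(x)=\frac12\langle T_ix,x\rangle$ for $i=0,1$, where $T_i$ is symmetric, and that for all $\lambda\in I$
\begin{itemize}
\item[(a)] $|\nabla f_\lambda(x)|>|x|$ if $1\leq|x|\leq2$,
\item[(b)] $|f_\lambda(x)|<\frac14$ if $|x|\leq1$ and $\nabla f_\lambda(x)=0$.
\end{itemize}
Then $S^{E^-(T_0)}$ and $S^{E^-(T_1)}$ are $G$-homotopy equivalent as pointed spaces.
\end{prop}

\begin{proof}
By compactness, (a) and (b) persist under perturbations that are $C^1$-small on $\{|x|\leq2\}$, uniformly in $\lambda$. Replacing $f_\lambda$ by a Bernstein polynomial $\sum_j\binom lj\lambda^j(1-\lambda)^{l-j}f_{j/l}$ of high degree $l$, which keeps the other hypotheses as well as $f_0$ and $f_1$, we can thus assume that $f_\lambda$ is a polynomial in $\lambda$.

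Let $b:\R\rightarrow[0,1]$ be smooth with $b=1$ on $(-\infty,1]$, $b=0$ on $[4,\infty)$ and $|b'|\leq\frac12$. We set
\[
\beta(x)=b(|x|^2),\qquad \gamma(s)=\frac{2s}{1+s^2},\qquad h(s)=s-\gamma(s)=\frac{s(s^2-1)}{s^2+1}.
\]
On $X\times\R$, where $G$ acts trivially on $\R$, we consider the invariant functions and sets
\[
F_\lambda(x,s)=f_\lambda(x)+s-\beta(x)\gamma(s),\qquad M_\lambda=\{F_\lambda\leq0\}.
\]
Note that
\begin{align}\label{gradient}
\nabla_xF_\lambda=\nabla f_\lambda(x)-2b'(|x|^2)\gamma(s)\,x,\qquad |2b'\gamma|\leq1,\qquad \partial_sF_\lambda=1-\beta(x)\gamma'(s).
\end{align}

\smallskip\noindent
\emph{Step 1: The level $0$ is regular.} We show that
\[
\Delta_\lambda:=\beta\,|\nabla_xF_\lambda|^2+(\partial_sF_\lambda)^2+F_\lambda^2
\]
has a positive lower bound on $I\times X\times\R$. If $|x|\geq2$ or $|s|\geq1$, then $\beta\gamma'\leq0$ and so $\Delta_\lambda\geq1$. By compactness, it remains to exclude that $\Delta_\lambda(x,s)=0$ at some point. There $\partial_sF_\lambda=0$, whence $\beta(x)>0$, $|x|<2$ and $\nabla_xF_\lambda=0$. By (a) and \eqref{gradient}, this forces $|x|<1$. In this region $F_\lambda=f_\lambda(x)+h(s)$, and thus $\nabla f_\lambda(x)=0$ and $h'(s)=0$. Now $h'(s)=(s^4+4s^2-1)/(1+s^2)^2$ has only two real zeros. As $h$ is odd and vanishes at $0$ and $\pm1$, they are the points where $|h|$ attains its maximum on $[-1,1]$. Hence $|h(s)|\geq|h(\frac12)|=\frac3{10}$, and (b) yields $F_\lambda(x,s)\neq0$, a contradiction.

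\smallskip\noindent
\emph{Step 2: $M_0$ and $M_1$ are $G$-homeomorphic.} Consider the equivariant $C^1$-vector fields
\[
Z_\lambda=-\frac{\partial_\lambda f_\lambda}{\Delta_\lambda}\,\big(\beta\,\nabla_xF_\lambda,\ \partial_sF_\lambda\big).
\]
Their $X$-component vanishes for $|x|\geq2$, so that $x$ stays bounded along every solution $p=(x,s)$ of $p'(\lambda)=Z_\lambda(p(\lambda))$. Moreover, by Step 1 and \eqref{gradient}, $Z_\lambda$ is bounded where $x$ is bounded. Hence all solutions exist on the whole of $I$, and $p(0)\mapsto p(1)$ is a $G$-homeomorphism of $X\times\R$. It fixes $(0,0)$ because $f_\lambda(0)=0$ for all $\lambda$. Along a solution,
\[
\frac{d}{d\lambda}F_\lambda(p(\lambda))=\partial_\lambda f_\lambda-\partial_\lambda f_\lambda\,\frac{\Delta_\lambda-F_\lambda^2}{\Delta_\lambda}=\frac{F_\lambda\,\partial_\lambda f_\lambda}{\Delta_\lambda}\cdot F_\lambda(p(\lambda)).
\]
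This is a homogeneous linear differential equation with a continuous coefficient, and so the sign of $F_\lambda(p(\lambda))$ is constant. Consequently, our homeomorphism maps $M_0$ onto $M_1$.

\smallskip\noindent
\emph{Step 3: $M_i$ deformation retracts onto $S^{E^-(T_i)}$ for $i=0,1$.} We omit the index $i$ and write $x=y+z$ with $z\in E:=E^-(T)$ and $y\in E^\perp$. By (a), all eigenvalues of $T$ have modulus greater than $1$, whence
\[
\langle Ty,y\rangle\geq|y|^2,\qquad q(z):=-\tfrac12\langle Tz,z\rangle\geq\tfrac12|z|^2.
\]
We move $y$, $s$ and $z$ one after the other along straight lines.

Firstly, \eqref{gradient} gives $\frac{d}{d\tau}F(\tau y+z,s)\geq\tau(\langle Ty,y\rangle-|y|^2)\geq0$ for $\tau\geq0$. Thus shrinking $y$ to $0$ deforms $M$ onto
\[
M\cap(E\times\R)=\{(z,s):\ k_z(s)\leq q(z)\},\qquad k_z(s):=s\Big(1-\frac{2\beta(z)}{1+s^2}\Big).
\]

Secondly, we move $s$ to the nearest point of $[-1,0]$. This does not leave $M$. Indeed, $q\geq0$ and $k_z\leq0$ on $(-\infty,-1]$, while $k_z(s')\leq\max\{0,k_z(s)\}$ for $0\leq s'\leq s$ as the bracket is non-decreasing on $[0,\infty)$. For $s\in[-1,0]$ we have $k_z(s)\leq h(s)$ and $0\leq h(s)\leq\frac12$. Hence the inequalities $k_z(s)\leq q(z)$ and $h(s)\leq q(z)$ are both true if $|z|\geq1$, and they are identical if $|z|\leq1$. So we have arrived at the set
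\[
\{(z,s)\in E\times[-1,0]:\ h(s)\leq q(z)\}.
\]

Thirdly, we shrink $z\neq0$ to $\sqrt{h(s)/q(z)}\,z$ and keep $z=0$ fixed, which is continuous as $|z|$ does not increase. This deforms the last set onto
\[
\Sigma=\{(z,s)\in E\times[-1,0]:\ h(s)=q(z)\}.
\]
As $h$ is positive on $(-1,0)$ and vanishes at both ends, the map that sends $0\neq v\in D(E)$ to $\big(\sqrt{h(|v|-1)/q(v)}\,v,\ |v|-1\big)$ and $0$ to $(0,-1)$ induces a $G$-homeomorphism $S^E\rightarrow\Sigma$ which takes the base point to $(0,0)$. All three deformations are equivariant and fix $\Sigma$ pointwise. Together with Step 2, this proves the proposition.
\end{proof}

\subsection{Periodic Solutions of Autonomous Hamiltonian Systems}

\subsubsection{The Main Theorems}
Let $J=\left(\begin{smallmatrix}0&-I_n\\ I_n&0\end{smallmatrix}\right)$ and
\[
\mathcal H(\lambda,u)=\tfrac12\langle S_\lambda u,u\rangle+R(\lambda,u),\qquad(\lambda,u)\in I\times\R^{2n},
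\]
where $S_\lambda$ is a continuous path of symmetric matrices and $R$ is a $C^2$-function such that $\nabla_uR(\lambda,u)=o(|u|)$ as $u\rightarrow0$. We study the problem
\begin{align}\label{nonlin}
Ju'+\nabla_u\mathcal H(\lambda,u)=0,\qquad u(0)=u(2\pi),
\end{align}
and its linearisation at the trivial solution,
\begin{align}\label{lin}
Ju'+S_\lambda u=0,\qquad u(0)=u(2\pi).
\end{align}
Let $G_0$ be a compact Lie group that acts orthogonally on $\R^{2n}$, commutes with $J$ and all $S_\lambda$, and leaves each $R(\lambda,\cdot)$ invariant. Then $G=G_0\times S^1$ acts on $2\pi$-periodic functions by $((g,\theta)u)(t)=g\,u(t-\theta)$.

Let $V_0=\R^{2n}$ be the space of constant functions and, for $k\geq1$, let $V_k$ consist of the functions $\xi\cos kt+\eta\sin kt$, which we identify with the vectors $(\xi,\eta)\in\R^{4n}$. The spaces $V_k$ are invariant under $G$ and under $J\frac d{dt}+S_\lambda$. On $V_0$ this operator is $S_\lambda$, and $S^1$ acts trivially. On $V_k$, $k\geq1$, the operator is $kA_k(\lambda)$ and $(g,\theta)$ acts by $\rho_k(g,\theta)$, where
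\begin{align}\label{Ak}
A_k(\lambda)=\begin{pmatrix}\frac1kS_\lambda&J\\-J&\frac1kS_\lambda\end{pmatrix},\qquad
\rho_k(g,\theta)=\begin{pmatrix}\cos(k\theta)\,g&-\sin(k\theta)\,g\\ \sin(k\theta)\,g&\cos(k\theta)\,g\end{pmatrix}.
\end{align}
These are the matrices of \cite{IJW}, and we have chosen the direction of the time shift so that both refer to the same basis. For the shift $u(t+\theta)$ used there, $\theta$ has to be replaced by $-\theta$ in $\rho_k$. This is an automorphism of $G$ and has no influence on whether the spectral flow vanishes.

The Hilbert space $H=H^{\frac12}(S^1,\R^{2n})$ is the orthogonal sum of the $V_k$, where $V_k$ carries $\max\{k,1\}$ times the $L^2$-scalar product. The Hessian $L_\lambda$ of the action functional at $0$ is the operator on $H$ that represents the quadratic form $\int_0^{2\pi}\langle Ju'+S_\lambda u,u\rangle\,dt$. Thus
\begin{align}\label{blocks}
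L_\lambda=S_\lambda\oplus A_1(\lambda)\oplus A_2(\lambda)\oplus\cdots.
\end{align}
The following are the two main theorems of \cite{IJW}.

\begin{theorem}\label{thm-index}
The spectral flow of $L=\{L_\lambda\}_{\lambda\in I}$ is
\[
\sfl_G(L)=[E^-(S_0)]-[E^-(S_1)]+\sum_{k=1}^\infty\big([E^-(A_k(0))]-[E^-(A_k(1))]\big)\in RO(G),
\]
where only finitely many terms of the series are non-zero.
\end{theorem}

\begin{theorem}\label{thm-bif}
Suppose that $G$ is nice, that $u=0$ is the only solution of \eqref{lin} for $\lambda=0$ and $\lambda=1$, and that $\sfl_G(L)\neq0$. Then there are $\lambda^\ast\in I$ and solutions $(\lambda_j,u_j)$ of \eqref{nonlin} such that $u_j\neq0$, $\lambda_j\rightarrow\lambda^\ast$ and $u_j\rightarrow0$ in $C^1$.
\end{theorem}

\noindent
In particular, $u_j\rightarrow0$ in $H$, so that $\lambda^\ast$ is a bifurcation point in the sense of \cite{IJW}. The polynomial bound on $D^2_uR$ that is assumed there is not needed.

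\subsubsection{Proof of Theorem \ref{thm-index}}
As $k\rightarrow\infty$, the matrices $A_k(\lambda)$ converge uniformly in $\lambda$ to the involution $\left(\begin{smallmatrix}0&J\\-J&0\end{smallmatrix}\right)$, whose eigenvalues are $\pm1$. Hence \eqref{blocks} is a path of Fredholm operators with essential spectrum $\{\pm1\}$, and the numbers $a_i$ in \eqref{admissible} are less than $1$. Consequently, there is $N_0$ such that no $A_k(\lambda)$ with $k>N_0$ has an eigenvalue in any of the intervals $[0,a_i]$. Lemma \ref{lemma-finite} now applies to $X_N:=V_0\oplus\cdots\oplus V_N$ and yields
\begin{align}\label{sflN}
\sfl_G(L)=[E^-(L_0|_{X_N})]-[E^-(L_1|_{X_N})],\qquad N\geq N_0.
\end{align}
By \eqref{blocks}, this is the claimed formula with the series cut off at $k=N$. As it holds for every $N\geq N_0$, the terms with $k>N_0$ vanish.\qed

\subsubsection{Proof of Theorem \ref{thm-bif}}
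We write $\|\cdot\|$ for the $L^2$-norm and assume that the conclusion fails. Solutions of \eqref{nonlin} that tend to $0$ uniformly also do so in $C^1$, and $I$ is compact. Hence there is $\delta>0$ such that, for all $\lambda\in I$,
\begin{align}\label{isolated}
u=0\text{ is the only solution of \eqref{nonlin} with }\max|u|\leq\delta.
\end{align}

\smallskip\noindent
\emph{Step 1: Modification of the Hamiltonian.} We subtract $R(\lambda,0)$ from $R$ and multiply the result by a smooth radial function of compact support that equals $1$ on $\{|u|\leq\delta\}$. This does not affect \eqref{isolated}. Next we extend the family to $\lambda\in[-1,2]$ by switching off the nonlinearity:
\begin{align*}
\mathcal H(\lambda,u)&=\tfrac12\langle S_0u,u\rangle+(1+\lambda)R(0,u),&&-1\leq\lambda\leq0,\\
\mathcal H(\lambda,u)&=\tfrac12\langle S_1u,u\rangle+(2-\lambda)R(1,u),&&1\leq\lambda\leq2.
\end{align*}
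For $i=0,1$, the matrices $S_i$ and $A_k(i)$ are invertible by the assumption on \eqref{lin}, and the eigenvalues of $A_k(i)$ tend to $\pm1$. By Parseval's identity, there is $\kappa>0$ such that $\|Ju'+S_iu\|\geq\kappa\|u\|$ for all periodic $C^1$-functions $u$. We decrease $\delta$ until $|\nabla_uR(i,u)|\leq\frac\kappa2|u|$ for $|u|\leq\delta$. Then a solution with $\lambda\notin I$ and $\max|u|\leq\delta$ satisfies $\kappa\|u\|\leq\frac\kappa2\|u\|$, and so \eqref{isolated} holds for all $\lambda\in[-1,2]$.

The modified Hamiltonian satisfies $|\nabla_u\mathcal H(\lambda,u)|\leq C|u|$ everywhere for some constant $C$. Thus $\|u'\|\leq C\|u\|$ for all solutions. As $H^1$ embeds into $C^0$, there is $r>0$ such that, for all $\lambda\in[-1,2]$,
\begin{align}\label{isolatedL2}
u=0\text{ is the only solution of \eqref{nonlin} with }\|u\|\leq2r.
\end{align}

\smallskip\noindent
\emph{Step 2: Galerkin approximation.} We equip $X_N$ with the $L^2$-scalar product and let $P_N$ be the orthogonal projection of $L^2$ onto $X_N$. The $G$-invariant $C^2$-functions
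\[
\Phi^N_\lambda:X_N\rightarrow\R,\qquad\Phi^N_\lambda(u)=\int_0^{2\pi}\Big(\tfrac12\langle Ju',u\rangle+\mathcal H(\lambda,u)\Big)\,dt,
\]
have the gradients $\nabla\Phi^N_\lambda(u)=Ju'+P_N\nabla_u\mathcal H(\lambda,u)$. Let $N_j\rightarrow\infty$, $\lambda_j\in[-1,2]$ and $u_j\in X_{N_j}$ with $\|u_j\|\leq2r$. We claim that
\begin{align}\label{compact}
\|\nabla\Phi^{N_j}_{\lambda_j}(u_j)\|\rightarrow0\quad\Longrightarrow\quad\|u_j\|\rightarrow0\ \text{ and }\ \Phi^{N_j}_{\lambda_j}(u_j)\rightarrow0.
\end{align}
Indeed, $\|u_j'\|\leq C\|u_j\|+o(1)$ is bounded. So every subsequence has a further subsequence along which $\lambda_j\rightarrow\lambda$, and $u_j\rightarrow u$ both uniformly and weakly in $H^1$. Then $P_{N_j}\nabla_u\mathcal H(\lambda_j,u_j)\rightarrow\nabla_u\mathcal H(\lambda,u)$ in $L^2$. Hence $u$ solves \eqref{nonlin}, and $u=0$ by \eqref{isolatedL2}. It follows that the whole sequence tends to $0$ uniformly, which gives \eqref{compact} since $\|u_j'\|$ is bounded and $\mathcal H(\lambda,0)=0$.

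By the first conclusion in \eqref{compact}, there is $c>0$ such that for all large $N$ and all $\lambda\in[-1,2]$
\begin{align}\label{conda}
\|\nabla\Phi^N_\lambda(u)\|>c\|u\|\qquad\text{if }r\leq\|u\|\leq2r.
\end{align}
With this $c$ fixed, the second conclusion shows that for all large $N$ and all $\lambda\in[-1,2]$
\begin{align}\label{condb}
|\Phi^N_\lambda(u)|<\tfrac14cr^2\qquad\text{if }\|u\|\leq r\text{ and }\nabla\Phi^N_\lambda(u)=0.
\end{align}

\smallskip\noindent
\emph{Step 3: Comparison of the end points.} We fix $N\geq N_0$ such that \eqref{conda} and \eqref{condb} hold. These are the conditions (a) and (b) of Proposition \ref{prop-spheres} for
\[
f_\lambda(x)=\frac1{cr^2}\,\Phi^N_{3\lambda-1}(rx),\qquad\lambda\in I,\quad x\in X_N.
\]
For $i=0,1$, the function $f_i$ is the quadratic form of $T_i=\frac1c(J\frac d{dt}+S_i)|_{X_N}$. On each $V_k$ this operator is a positive multiple of $L_i$, and so $E^-(T_i)=E^-(L_i|_{X_N})$. By Proposition \ref{prop-spheres}, the spheres of $E^-(L_0|_{X_N})$ and $E^-(L_1|_{X_N})$ are $G$-homotopy equivalent. Since $G$ is nice, these two representations are isomorphic. Now \eqref{sflN} gives $\sfl_G(L)=0$, which contradicts our assumption.\qed

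\end{document}
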